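\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\be}{\mathbf{e}}

\title{An Explicit Obstacle to Multiple Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Alweiss's theorem that a set of integers can meet every nil-Bohr set without being a set of topological $2$-recurrence. The proofs of Alweiss and of Green use equidistribution theorems of Leibman, and build the set by diagonalizing over all nil-Bohr sets. Our proof needs neither step. The set is given by a formula, and the only property of nilsystems that we use is that they are finite towers of extensions by compact Lie groups.
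\end{abstract}

\section{Introduction}\label{section:introduction}

Katznelson's question \cite{katznelson} asks whether a set of integers that is good for recurrence in every torus rotation is good for recurrence in every compact dynamical system. For multiple recurrence the natural test systems are the nilsystems, and Huang, Shao, and Ye \cite{hsy} asked whether it suffices to test these. Alweiss \cite{alweiss} proved that it does not. The purpose of this paper is to give a simpler proof of his theorem.

We begin with the two notions being compared. Throughout, $\N=\{1,2,\ldots\}$, $\T=\R/\Z$, and $\|t\|$ is the distance from $t$ to $\Z$. A \emph{system} $(X,T)$ is a compact metric space with a continuous self-map.

\begin{definition}[Topological multiple recurrence]
We call $S\subset\N$ a set of \emph{topological $d$-recurrence} if, however $\N$ is finitely colored, some progression $n,n+s,\ldots,n+ds$ with $s\in S$ is monochromatic.
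\end{definition}

A \emph{$d$-step nilsystem} is a system of the form $X=G/\Gamma$, $Tx=gx$, where $G$ is a $d$-step nilpotent Lie group, $\Gamma$ is a discrete cocompact subgroup, and $g\in G$. We do not assume that $G$ is connected or that $T$ is minimal.

\begin{definition}[Nil-Bohr recurrence]\label{def:nil}
We call $S\subset\N$ a set of \emph{$Nil_d$-Bohr recurrence} if every $d$-step nilsystem $(X,T)$ has a point $x$ such that $T^{s}x,T^{2s}x,\ldots,T^{ds}x$ all tend to $x$ as $s$ runs through some increasing sequence in $S$.
\end{definition}

It is equivalent to ask that $S$ meet every \emph{$Nil_d$-Bohr set}, that is, every set $\{n\in\N:T^nx\in V\}$ where $V$ is a neighborhood of a point $x$ in a $d$-step nilsystem. One may also use generalized polynomials in place of nilsystems \cite[Theorems~A and~B]{hsy}. See \cite{alweiss} for these reformulations and for the history of the problem.

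\begin{theorem}[Alweiss \cite{alweiss}]\label{thm:main}
Some $S\subset\N$ is a set of $Nil_d$-Bohr recurrence for all $d$ and yet fails to be a set of topological $2$-recurrence.
\end{theorem}

We prove the following explicit version.

\begin{theorem}\label{thm:explicit}
For $j\in\N$ put $\alpha_j=\frac1{(2^j)!}+\frac1{(3\cdot2^j)!}+\frac1{(5\cdot2^j)!}+\cdots$, and let
\[
S=\Big\{s\in\N:\ \big\|s\alpha_i-\tfrac12\big\|^2+\sum_{j\neq i}\|s\alpha_j\|^2<\tfrac1{100}\ \text{ for some } i\in\N\Big\}.
\]
\begin{enumerate}
\item There is a $49$-coloring of $\N$ in which no progression $n,n+s,n+2s$ with $s\in S$ is monochromatic.
\item For every nilsystem $(X,T)$ and every $x\in X$, we have $T^sx\to x$ along some increasing sequence of $s\in S$.
\end{enumerate}
\end{theorem}

Part 2 shows directly that $S$ meets every nil-Bohr set. Applied to the point $(x,\ldots,x)$ of the nilsystem $(X^d,T\times T^2\times\cdots\times T^d)$, it gives the condition in Definition~\ref{def:nil}. So Theorem~\ref{thm:explicit} implies Theorem~\ref{thm:main}.

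Let us compare the argument with earlier work. The idea of taking one large coordinate and many small ones, and the function behind the coloring, are due to Alweiss \cite{alweiss}. The closest proof to ours, and the simplest one we know of, is Green's \cite{green}. We follow him in placing the large coordinate at $1/2$ and in working with nilmanifolds throughout. Both authors show that, as $n$ ranges over a nil-Bohr set, $(n\alpha_1,\ldots,n\alpha_m)$ comes close to every point of a subtorus of bounded codimension, and our proof has this shape as well.

The hard part of those proofs is to do this while keeping the tail $(n\alpha_j)_{j>m}$ small. Green obtains the subtorus from Leibman's equidistribution theorem \cite{leibman-nil}. He then bounds $n$ uniformly, by enumerating all nilmanifolds and using a compactness property of polynomial sequences, and only afterwards chooses $\alpha_{m+1}$. Alweiss does the corresponding work with generalized polynomials, using \cite{leibman-gp}.

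We instead treat all of the frequencies at once, as a single element of a group of square-summable sequences. Smallness of the tail is then part of the notion of convergence, so no bound on $n$ is needed and the $\alpha_j$ can be fixed in advance. The subtorus comes from the fact that a closed subsemigroup of a compact group is a group. This is the device by which Furstenberg lifts recurrence to group extensions \cite[Chapter~1]{furstenberg}. Lifting recurrence through the factors of a nilsystem is also the strategy of Host, Kra, and Maass \cite[Section~4]{hkm} for single recurrence.

We use only the following textbook facts from Lie theory. Closed subgroups of Lie groups, and quotients by closed normal subgroups, are Lie groups. For a continuous homomorphism of compact Lie groups, the dimensions of the kernel and the image add up to the dimension of the domain.

\section{Proof of Theorem~\ref{thm:explicit}}

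As in \cite{alweiss}, we first set up the example and its coloring in a group of sequences, and then pass to the integers.

\subsection{Building the $\ell^2$ example}

Let $\ell^2(\T)$ be the group of sequences $a=(a_1,a_2,\ldots)$ in $\T$ for which $\|a\|_2=(\sum_j\|a_j\|^2)^{1/2}$ is finite, with the metric $\|a-b\|_2$. We identify $\T^m$ with the compact subgroup of sequences that vanish after the $m$th term. For real $t$, we write $t\be_j$ for the sequence with $t \bmod 1$ in position $j$ and zeros elsewhere.

\begin{definition}
Let $U\subset\ell^2(\T)$ be the union of the open balls of radius $1/10$ centered at the points $\frac12\be_i$, $i\in\N$.
\end{definition}

A subspace of small codimension nearly contains a coordinate axis, and so a subgroup of small codimension cannot avoid $U$.

\begin{theorem}\label{thm:meets}
If $m>25k$, then $U$ meets every closed subgroup $H\le\T^m$ of codimension at most $k$.
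\end{theorem}

\begin{proof}
The Lie algebra of $H$ is a subspace $V\subset\R^m$ of codimension at most $k$ whose reduction modulo $\Z^m$ lies in $H$. Let $Q$ be the orthogonal projection onto $V^\perp$. Summing over the standard basis of $\R^m$ gives $\sum_{i}|Q\be_i|^2=\operatorname{tr}Q\le k$, so $|Q\be_i|<1/5$ for some $i$. The vector $\frac12(\be_i-Q\be_i)$ lies in $V$ and is at distance less than $1/10$ from $\frac12\be_i$. Its reduction lies in $H\cap U$.
\end{proof}

\subsection{The coloring}

Let $\ell^1(\T)\subset\ell^2(\T)$ be the subgroup of sequences with $\sum_j\|a_j\|<\infty$, and write $e(t)=e^{2\pi\sqrt{-1}\,t}$. Alweiss's series $f(a)=\sum_j(e(a_j)-1)$ converges absolutely for $a\in\ell^1(\T)$.

\begin{definition}\label{def:color}
The color of $a\in\ell^1(\T)$ is the pair $(\lfloor\operatorname{Re}f(a)\rfloor,\lfloor\operatorname{Im}f(a)\rfloor)$ reduced modulo $7$.
\end{definition}

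\begin{theorem}\label{thm:color}
If $a,b\in\ell^1(\T)$ and $b\in U$, then $a,a+b,a+2b$ is not monochromatic.
\end{theorem}

\begin{proof}
Write $b=\frac12\be_i+t$ with $\|t\|_2<1/10$, and consider
\[
\Delta=f(a)-2f(a+b)+f(a+2b)=\sum_j e(a_j)\big(1-e(b_j)\big)^2 .
\]
The $i$th term has modulus $4-4\sin^2(\pi t_i)$, and for $j\ne i$ the $j$th term has modulus $4\sin^2(\pi t_j)$. Since $\sum_j4\sin^2(\pi t_j)\le4\pi^2\|t\|_2^2<1$, we get $3<|\Delta|<5$.

If the three points had the same color, then each of $\operatorname{Re}\Delta$ and $\operatorname{Im}\Delta$ would be at distance less than $2$ from a multiple of $7$. As $|\Delta|<5$, both multiples would be zero. Then $|\Delta|<2\sqrt2<3$, a contradiction.
\end{proof}

\subsection{Passing to $\Z$}

Let $R_j$ be the set of positive odd multiples of $2^j$, so that $\alpha_j=\sum_{r\in R_j}1/r!$. All that matters about the $R_j$ is that they are infinite and pairwise disjoint. In particular $\sum_j\alpha_j<\infty$, so $\alpha=(\alpha_1,\alpha_2,\ldots)$ defines an element of $\ell^1(\T)$, and
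\[
S=\{s\in\N:s\alpha\in U\}.
\]
Give $n\in\N$ the color of $n\alpha$. Part 1 of Theorem~\ref{thm:explicit} now follows from Theorem~\ref{thm:color}.

For part 2 we need the multiples of $\alpha$ to approximate every finitely supported sequence. The existence of elements with this property goes back to Rolewicz \cite{rolewicz}; see also \cite[Section~3]{mp}. For our $\alpha$ it can be checked by hand.

\begin{theorem}\label{thm:dense}
The closure of $\{n\alpha:n\in\N\}$ in $\ell^2(\T)$ contains $\T^m$ for every $m$.
\end{theorem}

\begin{proof}
The closure is closed under addition, so it suffices to approximate $t\be_j$ for $j\in\N$ and $0<t\le1$. Take $r\in R_j$ and put $n=\lceil tr\rceil\,(r-1)!$, so that $1\le n\le r!$. Then
\[
\frac n{u!}\in\Z\quad\text{for }u<r,\qquad
\Big|\frac n{r!}-t\Big|<\frac1r,\qquad
\sum_{u>r}\frac n{u!}\le\sum_{v\ge1}\frac1{(r+1)^v}=\frac1r .
\]
Each term $1/u!$ occurs in at most one coordinate of $\alpha$, and $1/r!$ occurs in the $j$th. Hence $\|n\alpha-t\be_j\|_2\le2/r$, and we may take $r$ as large as we like.
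\end{proof}

\subsection{Climbing the tower}

We keep track of the points of $\T^m$ that can still be approximated when $n$ is also required to be a return time.

\begin{definition}
For a system $(X,T)$ and $x\in X$, let $H_m(X,x)$ be the set of $h\in\T^m$ for which there are $n_1,n_2,\ldots\in\N$ with
\[
T^{n_l}x\to x\ \text{ in }X\qquad\text{and}\qquad n_l\alpha\to h\ \text{ in }\ell^2(\T).
\]
\end{definition}

Theorem~\ref{thm:dense} says that $H_m(X,x)=\T^m$ when $X$ is a single point. We will see that a group extension costs at most the dimension of the group, no matter how large $m$ is.

\begin{definition}[Group extension]
Let $A$ be a compact group. A continuous surjection $\pi:X\to Y$ between systems $(X,T)$ and $(Y,T')$ with $\pi T=T'\pi$ is an \emph{extension by $A$} if its fibers are the orbits of a continuous action of $A$ on $X$ that commutes with $T$.
\end{definition}

\begin{theorem}\label{thm:lift}
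Let $\pi:X\to Y$ be an extension by a compact Lie group $A$, and let $x\in X$. If $H_m(Y,\pi x)$ is a closed subgroup of $\T^m$, then so is $H_m(X,x)$, and
\[
\dim H_m(X,x)\ge\dim H_m(Y,\pi x)-\dim A.
\]
\end{theorem}

\begin{proof}
On $X\times\ell^2(\T)$ consider the map $\widetilde T(y,b)=(Ty,b+\alpha)$ and the point $p=(x,0)$. Let $Z$ be the closure of $\{\widetilde T^np:n\in\N\}$, so that $\widetilde TZ\subset Z$. The compact Lie group $A\times\T^m$ acts on $X\times\ell^2(\T)$ by $(a,h)(y,b)=(ay,b+h)$, and this action commutes with $\widetilde T$. Define the closed set
\[
K=\{\kappa\in A\times\T^m:\kappa p\in Z\}.
\]

First, the projection of $K$ to $\T^m$ contains $H_m(Y,\pi x)$. Indeed, suppose that $\pi(T^{n_l}x)\to\pi x$ and $n_l\alpha\to h\in\T^m$. As $X$ is compact, we may assume that $T^{n_l}x$ converges. The limit lies in the same fiber as $x$, so it is $ax$ for some $a\in A$, and then $(a,h)\in K$. In particular $K$ is nonempty.

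Second, $K$ is a group. If $\kappa\in K$, then $\kappa\widetilde T^np=\widetilde T^n\kappa p\in Z$ for all $n\in\N$, and hence $\kappa Z\subset Z$. Thus $\kappa\lambda p\in Z$ for every $\lambda\in K$, so $K$ is closed under multiplication. It is also closed under inversion, because in a compact group $\kappa^{-1}$ lies in the closure of the positive powers of $\kappa$.

Finally, $\{1\}\times H_m(X,x)$ is exactly the kernel of the projection $K\to A$. So $H_m(X,x)$ is a closed subgroup, and
\[
\dim H_m(X,x)\ge\dim K-\dim A\ge\dim H_m(Y,\pi x)-\dim A.\qedhere
\]
\end{proof}

The next statement is standard. We include a proof, which needs no structure theory.

\begin{theorem}\label{thm:tower}
Every nilsystem is obtained from the one-point system by finitely many extensions by compact Lie groups.
\end{theorem}

\begin{proof}
Let $X=G/\Gamma$ and $Tx=gx$, and let $G=G_1\supset\cdots\supset G_{d+1}=\{1\}$ be the lower central series. Put $L_0=\Gamma$, and let $L_{j+1}$ be the normalizer of $L_j$ in $G$. This is an increasing chain of closed subgroups. If $L_j\supset G_{i+1}$, then $[G_i,L_j]\subset L_j$, and so $L_{j+1}\supset G_i$. Hence $L_d=G$, and we have maps
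\[
X=G/L_0\to G/L_1\to\cdots\to G/L_d=\{\text{point}\}
\]
between compact manifolds, on each of which $g$ acts by left translation. The Lie group $L_{j+1}/L_j$ is compact, being a closed subset of $G/L_j$. It acts on $G/L_j$, with $uL_j$ sending $yL_j$ to $yu^{-1}L_j$. This action commutes with left translations, and its orbits are the fibers of $G/L_j\to G/L_{j+1}$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:explicit}]
Write $(X,T)$ as a tower as in Theorem~\ref{thm:tower}, let $k$ be the sum of the dimensions of the groups in the tower, and take $m>25k$. Start from Theorem~\ref{thm:dense} and apply Theorem~\ref{thm:lift} to each extension in turn. This shows that $H_m(X,x)$ is a closed subgroup of $\T^m$ of codimension at most $k$. By Theorem~\ref{thm:meets} it contains some $h\in U$.

Choose $n_l\in\N$ with $T^{n_l}x\to x$ and $n_l\alpha\to h$. Since $U$ is open, $n_l\in S$ for all large $l$. No $n\in\N$ satisfies $n\alpha=h$, because $0<n\alpha_j<1$ for all large $j$. So no value occurs infinitely often among the $n_l$, and we may pass to an increasing subsequence.
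\end{proof}

\section{Concluding Remarks and Open Questions}

Nilpotence was used only in Theorem~\ref{thm:tower}. Part 2 of Theorem~\ref{thm:explicit} therefore holds in every finite tower of extensions by compact Lie groups, abelian or not. For example, it holds for every skew product
\[
(x_1,\ldots,x_k)\mapsto\big(x_1+\beta,\ x_2+\phi_1(x_1),\ \ldots,\ x_k+\phi_{k-1}(x_1,\ldots,x_{k-1})\big)
\]
on $\T^k$ in which the $\phi_i$ are merely continuous. Towers are preserved by taking powers and finite products, so every point of such a system is multiply recurrent along $S$. This does not conflict with the skew product on $\T^3$ in \cite[Section~3]{alweiss}. There the frequencies are all multiples of one number, while ours are rationally independent by Theorem~\ref{thm:dense}.

On the other hand, one cannot allow arbitrary compact groups. The map
\[
(a,w)\mapsto\Big(a+\alpha,\ w+\sum_je(a_j)\big(e(\alpha_j)-1\big)\Big)
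\]
on $\T^{\N}\times\C/7\Z[\sqrt{-1}]$ is a tower of two compact group extensions. Along any orbit, the second difference of the last coordinate at times $0,s,2s$ is $\sum_je(a_j)(1-e(s\alpha_j))^2$. For $s\in S$ this has modulus between $3$ and $5$, by the estimate in the proof of Theorem~\ref{thm:color}. So no point returns close to itself at both times $s$ and $2s$.

We have made no attempt to reduce the number $49$. Two colors suffice if one only wishes to block sufficiently long progressions \cite[Section~3]{alweiss}, a fact that Alweiss and Farhangi \cite{af} use in their construction of a $2$-large set that is not large. We do not know what happens for three terms.

\begin{question}
Is there a $2$-coloring of $\N$ for which the set of common differences of monochromatic three-term progressions contains no nil-Bohr set?
\end{question}

\end{document}
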